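\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{asp}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title{Absorbing Sets, Attractors and Periodic Motions for Compressible Viscous Flows with Non-Conservative Forces and $\gamma>3/2$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The long-time behavior of the three-dimensional isentropic Navier--Stokes system is studied in a bounded domain, under a bounded force which need not be small or a gradient. Weak solutions are known to exist for every adiabatic exponent $\gamma>3/2$. However, the theorem of Feireisl and Petzeltov\'a (2001), which keeps their energy bounded in time, requires $\gamma>5/3$ and so excludes the monatomic gas. We close this gap by proving \emph{ultimate dissipativity} for all $\gamma>3/2$ and any total mass. The proof adapts the barrier method with a balancing condition that Lasiecka, Rodrigues and Roy developed for plates. The balance is achieved by a two-point multiplier, cut off at a distance from the wall which depends on the energy level. As consequences, for all $\gamma>3/2$, we obtain a compact global attractor for stationary forces and a time-periodic weak solution for time-periodic forces.
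\end{abstract}

\noindent{\bf Keywords:} compressible Navier--Stokes equations, non-conservative forces, absorbing sets, global attractors, time-periodic solutions, barrier method.

\medskip
\noindent{\bf 2020 MSC codes:} 35Q30, 76N10, 35B40, 35B41, 35B10.

\section{Introduction.}

{\bf Physical Motivation:} A gas in a closed container is stirred by a body force. The force does work on the gas, and viscosity removes energy. One expects the motion to stay bounded however strong the stirring is. This is not evident, because the gas can concentrate. A small dense cloud is pulled in proportion to its mass, while its viscous drag is proportional only to its diameter. If such a cloud could hold together, it could be driven to a very high speed. Any theory of attractors or of forced periodic motions must first exclude this.

\medskip
\noindent{\bf PDE model:} Let $\Omega\subset\R^3$ be a bounded domain. The density $\rho\ge0$ and the velocity $u$ satisfy
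\begin{align}
&\rho_t+\dv(\rho u)=0,\label{cont}\\
&(\rho u)_t+\dv(\rho u\otimes u)+\nabla p(\rho)=\dv\bS(u)+\rho f,\label{mom}\\
&u=0\ \text{ on }\partial\Omega,\qquad \int_\Omega\rho\,dx=M.\label{bc}
\end{align}
Here $\bS(u)=\mu(\nabla u+\nabla u^T)+\lambda(\dv u)I$ is the viscous stress, $p(\rho)=a\rho^\gamma$ is the pressure, $M$ is the total mass and $f=f(t,x)$ is the force.

\medskip
\noindent{\bf Comments about the model:}\\
1. Global weak solutions with large data were constructed by Lions \cite{L} for $\gamma\ge9/5$, and by Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP} for $\gamma>3/2$. The second range includes the monatomic gas, $\gamma=5/3$.\\
2. If $f=\nabla G(x)$, the work of the force is a time derivative and the energy is trivially bounded. A field as simple as $f=(-x_2,x_1,0)$ destroys this structure. For general bounded $f$, Feireisl and Petzeltov\'a \cite{FP1} found a bounded absorbing set when $\gamma>5/3$.

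The question treated here is whether \emph{the energy is ultimately bounded in the remaining range $3/2<\gamma\le5/3$, with no smallness of the mass or of the force}. To our knowledge it has been open since \cite{FP1}. We show that the answer is yes.

\section{Assumptions and Functional Settings.}

\subsection{Assumptions.}
The following hypotheses hold throughout.

\smallskip
\noindent{\bf Assumption ($\Omega$):} $\Omega$ is a bounded domain of class $C^3$, and $M>0$.

\noindent{\bf Assumption (f):} $f$ is measurable and $|f|\le F$ for some constant $F$.

\noindent{\bf Assumption (p):} $\mu>0$, $\lambda+\frac23\mu\ge0$, $a>0$ and $\gamma>3/2$.

\smallskip
The construction of periodic solutions requires an artificial pressure. We therefore fix $\beta>\max\{4,\gamma,6\gamma/(2\gamma-3)\}$ and work with
\begin{equation}\label{press}
p(\rho)=a\rho^\gamma+\eta\rho^\beta,\qquad P(\rho)=\frac{a\rho^\gamma}{\gamma-1}+\frac{\eta\rho^\beta}{\beta-1},\qquad 0\le\eta\le1 .
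\end{equation}
The physical model is $\eta=0$.

\subsection{Functional settings.}
We write $\|\cdot\|_r$ for the $L^r$ norm in $x$, and extend $\rho$ and $u$ by zero outside $\Omega$. The energy and the dissipation are
\[
E(t)=\int_\Omega\Big(\frac12\rho|u|^2+P(\rho)\Big)dx,\qquad D(t)=\|\nabla u(t)\|_2^2 .
\]
Note that $\int_\Omega\bS(u):\nabla u\ge\mu D$ and $\int_\Omega\rho|u|\le\sqrt{2ME}$. Also, $p$ and $P$ are comparable, uniformly in $\eta$.

Let $d(x)=\mathrm{dist}(x,\R^3\setminus\Omega)$. Fix $\delta_0\in(0,1)$ and $\mathbf n\in C^1(\ov\Omega;\R^3)$ such that $\mathbf n=\nabla d$ where $0<d\le\delta_0$. For $0<\delta\le\delta_0$ put
\[
\chi_\delta=\min\{1,(2d/\delta-1)^+\}.
\]
This function has compact support in $\Omega$, equals $1$ where $d\ge\delta$, and satisfies $|\nabla\chi_\delta|\le2/\delta$.

By \emph{the data} we mean $\Omega,M,F,\mu,\lambda,a,\gamma,\beta$. Unless stated otherwise, constants $C$ depend only on the data. In particular they do not depend on $\eta$.

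\section{Main Results.}

\subsection{Formulation of the results.}
We use the finite energy weak solutions of \cite{FNP,FP1}.

\begin{definition}
A pair $(\rho,u)$ is a {\bf weak solution} on an open interval $I$ if the following hold.
\begin{itemize}
\item[(i)] $\rho\ge0$ has mass $M$. On every bounded interval $J\subset I$ we have $E\in L^\infty(J)$ and $u\in L^2(J;H^1_0(\Omega))$.
\item[(ii)] Equation \eqref{cont} holds in $\mathcal D'(I\times\R^3)$. For every $b\in C^1[0,\infty)$ which is constant near infinity, so does
\begin{equation}\label{ren}
b(\rho)_t+\dv(b(\rho)u)=\big(b(\rho)-\rho b'(\rho)\big)\dv u .
\end{equation}
\item[(iii)] Equation \eqref{mom} holds in $\mathcal D'(I\times\Omega)$.
\item[(iv)] $E'+\int_\Omega\bS(u):\nabla u\le\int_\Omega\rho f\cdot u$ in $\mathcal D'(I)$.
\end{itemize}
\end{definition}

It is equivalent to require \eqref{ren} only in $I\times\Omega$, by Hardy's inequality and the boundedness of $b$. Weak solutions have representatives with $\rho\in C(I;L^1)$ and with $\rho u$ weakly continuous in $L^{2\gamma/(\gamma+1)}$; see \cite[Chapter 4]{F04}.

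By (iv), $E$ has a right-continuous representative, which we always use. When $I=(0,\infty)$ we set $E(0)=E(0+)$. With $2c_0=F\sqrt{2M}$, we then have for all $s\le t$
\begin{equation}\label{en}
E(t)+\mu\int_s^tD\le E(s)+2c_0\int_s^t\sqrt E .
\end{equation}
Comparison with the equation $y'=2c_0\sqrt y$ gives
\begin{equation}\label{growth}
\sqrt{E(t)}\le\sqrt{E(s)}+c_0(t-s).
\end{equation}

Define
\begin{equation}\label{kappa}
\kappa_0=\frac{2}{6\gamma-5}.\qquad\text{Then}\quad \kappa_0<\frac12\iff\gamma>\frac32 .
\end{equation}

\begin{theorem}\label{main}
Let Assumptions $(\Omega)$, (f) and (p) hold.

\smallskip\noindent
{\bf Part I (Ultimate dissipativity).} Let $\kappa\in(\kappa_0,1/2)$. There is a constant $R$, depending only on $\kappa$ and the data, such that for every $\eta\in[0,1]$ every weak solution on $(0,\infty)$ satisfies
\[
E(t)\le R\qquad\text{for all }\ t\ge\frac{2}{\kappa\mu}E(0)^\kappa .
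\]

\noindent
{\bf Part II (Global attractor).} Let $\eta=0$ and $f=f(x)$. Let $\mathfrak A$ be the set of all values $(\rho,\rho u)(t)$ of weak solutions on $\R$ with bounded energy. Then $\mathfrak A$ is a nonempty compact subset of $X=L^1(\Omega)\times H^{-1}(\Omega)^3$. For every $E_0$,
\[
\mathrm{dist}_X\big((\rho,\rho u)(t),\mathfrak A\big)\to0\quad\text{as }t\to\infty,
\]
uniformly over all weak solutions on $(0,\infty)$ with $E(0)\le E_0$.

\smallskip\noindent
{\bf Part III (Periodic solutions).} Let $\eta=0$ and let $f$ be $\tau$-periodic in time. Then there is a $\tau$-periodic weak solution on $\R$ with the prescribed mass $M$.
\end{theorem}

\begin{remark}
We make no claim for $\gamma\le3/2$. The proof of Part I works for $C^2$ domains, but not for general Lipschitz domains.
\end{remark}

\subsection{Discussion.}

{\bf About the problem studied.} The closest earlier result is \cite{FP1}, which gives an absorbing set for $\gamma>5/3$. The theory of asymptotic compactness and attractors in \cite{FP2,F03} rests on it. Time-periodic weak solutions were obtained for $\gamma\ge9/5$ in \cite{FMPS}, and for $\gamma>5/3$ in \cite{CT}. For heat-conducting gases the exponent $5/3$ is reached in \cite{FMNP}. There the entropy balance controls the dissipation, and the isentropic system has no such tool. The steady problem is solved for much smaller exponents \cite{BN,FSW,PW}, by estimating potentials of the pressure centered at a fixed point. In the evolution problem, a fixed center cannot follow a moving concentration.

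Our strategy comes from Lasiecka, Rodrigues and Roy \cite{LRR}, who treat a plate with a non-conservative force and nonlinear damping, building on work of Haraux and of Chueshov and Lasiecka. In their problem, recovering the energy from the dissipation costs a power of the energy itself. They freeze the parameter of the multiplier as a function of the energy at a starting time. A barrier argument shows that this choice remains valid, and a \emph{balancing condition} ensures that the force cannot make up for the loss. Their abstract theorem does not apply to fluids, but this scheme does. We use it in integrated form, on time intervals of fixed length, as is done in \cite{FP1,H}.

\medskip
\noindent{\bf Where is the difficulty?}\\
{\bf 1.} At energy level $N$ the force supplies at most $CN^{1/2}$ per unit time. If
\begin{equation}\label{trace0}
\int\rho|v|^2\le\Gamma\,\|\nabla v\|_2^2\qquad\text{for all }v\in H^1(\R^3),
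\end{equation}
then kinetic energy of size $N$ is dissipated at a rate of at least $cN/\Gamma$. The {\bf balancing condition} is thus $\Gamma\ll N^{1/2}$.\\
{\bf 2.} Sobolev's inequality gives $\Gamma\le C\|\rho\|_{3/2}\le CN^{2/(6\gamma-6)}$, which leads to $\gamma>5/3$. A single concentrated cloud shows that this bound is {\bf sharp at a fixed time}.\\
{\bf 3.} Such a cloud is dispersed by its own pressure. We measure this effect with a {\bf two-point multiplier}, for which the main convective term has a good sign regardless of the speed of the cloud. The multiplier must vanish at the wall, and we cut it off at distance $N^{-\kappa_0/2}$. The result is $\Gamma\le CN^{2/(6\gamma-5)}$ in a time-averaged sense. This is the main new estimate (Lemma \ref{balance}).\\
{\bf 4.} The {\bf internal energy} must then be recovered without returning to the bound in point 2. We do so by expressing Lions' commutator through differences of $u$, to which \eqref{trace0} applies.

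\smallskip
Several tools are borrowed. The two-point multiplier is the fluid form of the interaction Morawetz functional of \cite{CKSTT}. The control of kinetic energy through potentials, and test fields normal to the wall, are familiar from the steady theory \cite{BN,FSW,PW}. The multiplier $\nabla\Delta^{-1}b(\rho)$ is due to Lions \cite{L}. Once Part I is known, Parts II and III follow the methods of \cite{FP2,F03} and \cite{FMPS,FMNP}, respectively.

\medskip
\noindent{\bf Organization of the paper.} Section \ref{prelim} contains two pressure estimates and recalls known compactness results. Section \ref{partI} states an abstract barrier theorem and verifies its hypotheses, which proves Part I. Parts II and III are proved in Sections \ref{partII} and \ref{partIII}. The abstract theorem is proved in Section \ref{absproof}.

\section{Preliminaries.}\label{prelim}

\subsection{Supporting Lemmas -- bounds on the pressure.}
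In this subsection $N\ge1$, and $(\rho,u)$ is a weak solution on an interval $J$ of length one such that
\begin{equation}\label{window}
E\le2N\ \text{ on }J,\qquad \int_JD\le N .
\end{equation}
We write $\iint$ for $\int_J\int_\Omega$. For a vector field $\varphi$ put
\[
\cM[\varphi]=\iint\big(\rho u\cdot\varphi_t+\rho u\otimes u:\nabla\varphi+p\dv\varphi\big).
\]

\begin{lemma}[Admissible multipliers]\label{mult}
Suppose that $\varphi$ is of one of the following two types.
\begin{itemize}
\item[(a)] It vanishes for $x$ outside a compact subset of $\Omega$, both $\varphi$ and $\dv\varphi$ are bounded, $\varphi_t\in L^2(J;L^6)$, and $\nabla\varphi\in L^\infty(J;L^r)$ for all $r<\infty$.
\item[(b)] It is independent of $t$, Lipschitz, and zero on $\partial\Omega$.
\end{itemize}
Then
\[
|\cM[\varphi]|\le CN^{1/2}\big(\|\varphi\|_{L^\infty}+\|\nabla\varphi\|_{L^\infty(J;L^2)}\big).
\]
\end{lemma}

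\begin{proof}
Since $\gamma>3/2$, we have $\rho u\in L^\infty(J;L^{6/5})$ and $\rho u\otimes u\in L^1(J;L^{r_0})$ for some $r_0>1$. Also $p\in L^\infty(J;L^1)$. In case (a) we may therefore mollify $\varphi$ and pass to the limit in \eqref{mom}. This gives, in $\mathcal D'(J)$,
\[
\frac{d}{dt}\int\rho u\cdot\varphi=\int\big(\rho u\cdot\varphi_t+\rho u\otimes u:\nabla\varphi+p\dv\varphi-\bS(u):\nabla\varphi+\rho f\cdot\varphi\big).
\]
The right side is integrable in time. Integrate over $J$, and use $\int\rho|u|\le CN^{1/2}$ and \eqref{window}.

In case (b), apply (a) to $\chi_\delta\varphi$ and let $\delta\to0$. The gradients remain bounded, because $|\varphi|\le d\,\|\nabla\varphi\|_\infty$, and they converge almost everywhere.
\end{proof}

\begin{lemma}[Bound near the wall]\label{wall}
If $N^{-1/2}\le\delta\le\delta_0$, then
\[
\iint\mathbf 1_{\{d<\delta\}}\,p\le C\delta N .
\]
\end{lemma}

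\begin{proof}
Take $\varphi=\min\{d/\delta,1\}\,\mathbf n$. Then
\[
\nabla\varphi=\delta^{-1}\mathbf 1_{\{d<\delta\}}\,\mathbf n\otimes\mathbf n+\min\{d/\delta,1\}\nabla\mathbf n .
\]
The second term is bounded by $C$, so it contributes at most $CN$ to $|\cM[\varphi]|$. Lemma \ref{mult} now gives
\[
\frac1\delta\iint\mathbf 1_{\{d<\delta\}}\big(\rho(u\cdot\mathbf n)^2+p\big)\le CN+C\delta^{-1}N^{1/2}\le CN.\qedhere
\]
\end{proof}

\begin{lemma}[Bound away from the wall]\label{inter}
Let $0<\delta\le\delta_0$, and set
\[
\sigma=\chi_\delta\rho,\qquad \Phi(t,x)=\int\frac{\sigma(t,y)}{|x-y|}\,dy .
\]
Then
\[
\iint\chi_\delta\,p\,\Phi\le CN/\delta .
\]
\end{lemma}

\begin{proof}
Write $\chi=\chi_\delta$. Let $e(z)=z/|z|$ and
\[
\bH(z)=\nabla e(z)=\frac{I-e(z)\otimes e(z)}{|z|}.
\]
The matrix $\bH$ is symmetric, nonnegative and even in $z$. Its trace is $2/|z|$. Put $w=e*\sigma$ and $\varphi=\chi w$. Then
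\[
|w|\le M,\qquad \nabla w=\bH*\sigma,\qquad|\nabla w|\le C\Phi,\qquad \dv w=2\Phi .
\]
By \eqref{cont}, $\sigma_t+\dv(\sigma u)=\rho u\cdot\nabla\chi$. Hence
\[
w_t=-\bH*(\sigma u)+e*(\rho u\cdot\nabla\chi).
\]

The function $\Phi$ is bounded, because $\sigma\in L^\infty(J;L^\gamma)$ with $\gamma>3/2$. Also $w_t\in L^\infty(J;L^6(\Omega))$, by the Hardy--Littlewood--Sobolev inequality. Thus $\varphi$ is of type (a). Minkowski's inequality gives $\|\Phi(t)\|_{L^2(\Omega)}\le CM$, so Lemma \ref{mult} yields
\begin{equation}\label{Mw}
|\cM[\varphi]|\le CN^{1/2}/\delta .
\end{equation}

On the other hand,
\[
\cM[\varphi]=2\iint\chi p\Phi+\int_J(Q_1+Q_2)\,dt,
\]
where
\begin{align*}
Q_1&=\int_\Omega\int_\Omega\sigma(x)\sigma(y)\,u(x)\cdot\bH(x-y)\big(u(x)-u(y)\big)\,dy\,dx,\\
Q_2&=\int_\Omega\Big(\sigma u\cdot\big[e*(\rho u\cdot\nabla\chi)\big]+\rho(u\cdot w)(u\cdot\nabla\chi)+p\,w\cdot\nabla\chi\Big)dx .
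\end{align*}
The integral $Q_1$ converges absolutely, since $\int\sigma|u|^2\Phi<\infty$. Exchanging $x$ and $y$ gives
\[
Q_1=\frac12\int_\Omega\int_\Omega\sigma(x)\sigma(y)\big(u(x)-u(y)\big)\cdot\bH(x-y)\big(u(x)-u(y)\big)\,dy\,dx\ge0 .
\]
Finally,
\[
|Q_2|\le\frac2\delta\Big[\Big(\int\rho|u|\Big)^2+M\int\big(\rho|u|^2+p\big)\Big]\le CN/\delta .
\]
Together with \eqref{Mw}, these two facts prove the lemma.
\end{proof}

\subsection{Known compactness results.}
This subsection is not needed for Part I. Fix a smooth concave function $T$ with $T(z)=z$ for $z\le1$ and $T(z)=2$ for $z\ge3$. Set $T_k(z)=kT(z/k)$ and $\nu=\lambda+2\mu$. A bar denotes a weak limit along the sequence under consideration.

The next statement collects the steps of the existence theory which do not use convergence of the initial densities. See \cite[Section 4]{FNP}, \cite[Chapter 6]{F04} and \cite[Chapter 7]{NS}.

\begin{proposition}\label{known}
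Let $(\rho_n,u_n)$ be weak solutions on a neighborhood of a compact interval $I$. Assume that they have the same force, uniformly bounded energies, and parameters $\eta_n\to0$ (possibly $\eta_n\equiv0$). Then the following hold along a subsequence.
\begin{itemize}
\item[(a)] For some $\vartheta>0$, the sequence $\rho_n^{\gamma+\vartheta}+\eta_n\rho_n^{\beta+\vartheta}$ is bounded in $L^1(I\times\Omega)$.
\item[(b)] We have $u_n\rightharpoonup u$ in $L^2(I;H_0^1)$, $\rho_n\to\rho$ in $C(I;L^\gamma_{\rm weak})$, $\rho_nu_n\to\rho u$ in $C(I;L^{2\gamma/(\gamma+1)}_{\rm weak})$, and $\rho_nu_n\otimes u_n\rightharpoonup\rho u\otimes u$ in $L^1(I\times\Omega)$.
\item[(c)] For every integer $k\ge1$,
\[
a\Big(\ov{\rho^\gamma T_k(\rho)}-\ov{\rho^\gamma}\;\ov{T_k(\rho)}\Big)=\nu\Big(\ov{T_k(\rho)\dv u}-\ov{T_k(\rho)}\dv u\Big).
\]
\item[(d)] We have $\sup_k\limsup_n\|T_k(\rho_n)-T_k(\rho)\|_{L^{\gamma+1}(I\times\Omega)}<\infty$, and $(\rho,u)$ satisfies \eqref{cont} and \eqref{ren}.
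\end{itemize}
\end{proposition}

\section{Long-time behavior -- Proof of Theorem \ref{main}.}

\subsection{Proof of Part I.}\label{partI}

\subsubsection{Ultimate dissipativity -- Abstract framework.}

\begin{asp}\label{A}
The functions $E,D:[0,\infty)\to[0,\infty)$ are measurable, $E$ is locally bounded, $D$ is locally integrable, and the following hold.
\begin{itemize}
\item[i)] Inequality \eqref{en} holds for all $0\le s\le t$.
\item[ii)] There are $\kappa>0$ and $N_0\ge1$ such that, for every $N\ge N_0$ and every interval $J\subset(0,\infty)$ of length one, the conditions
\begin{equation}\label{small}
E\le2N\ \text{ on }J,\qquad\int_JD\le N^{1-\kappa}
\end{equation}
imply $\int_JE\le N/4$.
\item[iii)] (Balancing condition.) $\kappa<1/2$.
\end{itemize}
\end{asp}

\begin{theorem}[\bf Abstract Theorem]\label{abs}
Under Assumption \ref{A} there is $R=R(\mu,c_0,\kappa,N_0)$ such that $E(t)\le R$ for all $t\ge2E(0)^\kappa/(\kappa\mu)$.
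\end{theorem}

The proof is given in Section \ref{absproof}. We first apply the theorem to the fluid.

\subsubsection{Ultimate dissipativity for the model \eqref{cont}--\eqref{bc}.}

Fix $\kappa\in(\kappa_0,1/2)$, which is possible by \eqref{kappa}. Only condition ii) has to be verified. Let $(\rho,u)$ be a weak solution satisfying \eqref{small}, and hence also \eqref{window}. We assume that $N$ is so large that $N^{-\kappa_0/2}\le\delta_0$ and $N\ge2$. Put
\[
q=3(\gamma-1),\qquad\theta=\frac q{q+1}\in\Big(\frac12,1\Big),\qquad\omega=\theta(\kappa-\kappa_0)\in\Big(0,\frac12\Big).
\]
Note that $\kappa_0=1/(q+\frac12)$.

\begin{lemma}[The balancing estimate]\label{balance}
There is a function $\Gamma\ge0$ with $\|\Gamma\|_{L^q(J)}\le CN^{\kappa_0}$ such that, for almost every $t\in J$,
\begin{equation}\label{trace}
\int\rho(t)|v|^2\le\Gamma(t)\,\|\nabla v\|_2^2\qquad\text{for all }v\in H^1(\R^3).
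\end{equation}
\end{lemma}

\begin{proof}
Choose
\[
\Lambda=N^{\kappa_0},\qquad\delta=\Lambda^{-1/2}\in[N^{-1/2},\delta_0],
\]
and let $\sigma,\Phi$ be as in Lemma \ref{inter}. Define
\[
B(t)=\{x\in\Omega:\ d(x)<\delta\ \text{ or }\ \Phi(t,x)>\Lambda\},\qquad \Pi(t)=\int_{B(t)}\rho^\gamma dx .
\]

{\it Step 1: the set $B(t)$.} Where $d\ge\delta$ and $\Phi>\Lambda$, we have $p\le\chi_\delta p\Phi/\Lambda$. Lemmas \ref{wall} and \ref{inter} therefore give
\begin{equation}\label{Pi}
\int_J\Pi\le C\Big(\delta N+\frac N{\delta\Lambda}\Big)\le CN\Lambda^{-1/2}=C\Lambda^q .
\end{equation}
Interpolation between $L^1$ and $L^\gamma$ gives $\|\rho\mathbf 1_{B(t)}\|_{3/2}\le M^{1-\gamma/q}\,\Pi(t)^{1/q}$. By H\"older's and Sobolev's inequalities,
\[
\int_{B(t)}\rho|v|^2\le C\,\Pi(t)^{1/q}\|\nabla v\|_2^2 .
\]

{\it Step 2: the complement of $B(t)$.} There $\rho=\sigma$ and $\Phi\le\Lambda$. We may assume $\sigma(t)\not\equiv0$. Then $\Phi(t)$ is positive and continuous, belongs to $H^1_{\rm loc}(\R^3)$, and solves $-\Delta\Phi=4\pi\sigma$. Testing with $v^2/\Phi$, where $v\in C_c^\infty(\R^3)$, we find
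\[
4\pi\int\frac{\sigma v^2}{\Phi}=\int\Big(2\frac v\Phi\nabla v\cdot\nabla\Phi-\frac{v^2}{\Phi^2}|\nabla\Phi|^2\Big)\le\|\nabla v\|_2^2 .
\]
By density, $\int_{\Omega\setminus B(t)}\rho|v|^2\le\Lambda\|\nabla v\|_2^2$ for all $v\in H^1(\R^3)$.

Thus \eqref{trace} holds with $\Gamma=\Lambda+C\Pi^{1/q}$, and \eqref{Pi} gives the stated bound on $\Gamma$.
\end{proof}

\begin{lemma}[Recovery of the kinetic energy]\label{kin}
Let $v\in L^2(J;H^1(\R^3)^3)$ satisfy $\|\nabla v(t)\|_2\le4\|\nabla u(t)\|_2$ for almost every $t$. Then
\[
\iint\rho|u||v|\le CN^{1-\omega}.
\]
In particular, $\iint\rho|u|^2\le CN^{1-\omega}$.
\end{lemma}

\begin{proof}
Put $y(t)=\Gamma(t)D(t)/N$. By \eqref{trace} and \eqref{small},
\[
\int\rho|v|^2\le16Ny,\qquad\int\rho|u|^2\le N\min\{y,4\}.
\]
Since $\frac12<\theta<1$, the Cauchy--Schwarz inequality gives
\[
\int\rho|u||v|\le CN\min\{y,y^{1/2}\}\le CNy^\theta .
\]
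As $1/\theta=1/q+1$, H\"older's inequality yields
\[
\int_Jy^\theta\le\Big(N^{-1}\|\Gamma\|_{L^q(J)}\|D\|_{L^1(J)}\Big)^\theta\le CN^{\theta(\kappa_0-\kappa)}=CN^{-\omega}.\qedhere
\]
\end{proof}

\begin{lemma}[Recovery of the internal energy]\label{pot}
If $N^{-1/2}\le\delta\le\delta_0$, then
\[
\iint p\le C\big(\delta N+N^{1-\omega}\log N+\delta^{-1}N^{1/2}+\delta^{-6\beta}\big).
\]
\end{lemma}

\begin{proof}
{\it Step 1: the multiplier.} Let $L=\delta^{-6}$. Choose $b\in C^1$ with $b=0$ on $[0,L]$, $b=1$ on $[2L,\infty)$ and $0\le b'\le2/L$. Then $|b(\rho)-\rho b'(\rho)|\le4$. We write $b$ for $b(\rho)$ and $\chi$ for $\chi_\delta$. With $\Delta^{-1}$ taken in $\R^3$, set
\[
z=\nabla\Delta^{-1}b,\qquad v=\nabla\Delta^{-1}\big[(b-\rho b')\dv u\big],\qquad\cR_{ij}=\partial_i\partial_j\Delta^{-1}.
\]
The set where $b\neq0$ has measure at most $M/L$, and the kernel of $\nabla\Delta^{-1}$ is bounded by $|x|^{-2}$. Hence
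\begin{equation}\label{z}
\|z\|_\infty\le CL^{-1/3}=C\delta^2 .
\end{equation}
By Plancherel's theorem, $\|\nabla z\|_2\le C$ and $\|\nabla v\|_2\le4\|\nabla u\|_2$. Moreover $v\in L^2(J;H^1(\R^3)^3)$, since its source is supported in $\ov\Omega$. Equation \eqref{ren} gives
\[
\partial_tz_i=v_i-\cR_{ij}(bu_j),
\]
with summation over repeated indices. The operators $\cR_{ij}$ are bounded on $L^r$ for $1<r<\infty$, so $\varphi=\chi z$ is of type (a) in Lemma \ref{mult}. Thus $|\cM[\varphi]|\le C\delta^{-1}N^{1/2}$.

Expanding $\cM[\varphi]$, we obtain
\begin{equation}\label{expand}
\cM[\varphi]=\iint\chi pb+\iint\chi\rho u\cdot v+\iint\chi\rho u\cdot K+\iint\big(\rho(u\cdot z)u+pz\big)\cdot\nabla\chi ,
\end{equation}
where $K_i=u_j\cR_{ij}b-\cR_{ij}(u_jb)$. In absolute value, the second term on the right is at most $CN^{1-\omega}$ by Lemma \ref{kin}. The last is at most $C\delta N$ by \eqref{z}.

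{\it Step 2: the commutator.} Each $\cR_{ij}$ is a multiple of the identity plus a principal value convolution with a kernel bounded by $C|x|^{-3}$. Put $u^h(x)=u(x+h)-u(x)$. Since $0\le b\le\mathbf 1_\Omega$, for almost every $x\in\Omega$ we have
\[
|K(x)|\le C\int_{|h|\le\mathrm{diam}\,\Omega}\frac{|u^h(x)|}{|h|^3}\,dh .
\]
We estimate $Y(h)=\iint\rho|u||u^h|$ in two ways. First, $\|\nabla u^h\|_2\le2\|\nabla u\|_2$, so Lemma \ref{kin} gives
\[
Y(h)\le CN^{1-\omega}.
\]
Second, $\|u^h\|_2\le|h|D^{1/2}$ and $\|u^h\|_6\le CD^{1/2}$. Interpolation gives $\|u^h\|_{2\gamma/(\gamma-1)}\le C|h|^\alpha D^{1/2}$, with $\alpha=1-\frac3{2\gamma}>0$. Therefore
\[
Y(h)\le\int_J\|\sqrt\rho\,u\|_2\,\|\rho\|_\gamma^{1/2}\,\|u^h\|_{2\gamma/(\gamma-1)}\,dt\le CN^2|h|^\alpha .
\]
Use the second bound for $|h|\le N^{-2/\alpha}$ and the first for the other $h$. This yields
\[
\iint\rho|u||K|\le C+CN^{1-\omega}\log N .
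\]

{\it Step 3: conclusion.} It now follows from \eqref{expand} that
\[
\iint\chi pb\le C\big(\delta N+N^{1-\omega}\log N+\delta^{-1}N^{1/2}\big).
\]
Pointwise, $p\le\chi pb+\mathbf 1_{\{d<\delta\}}p+p(2L)$, and $p(2L)\le C\delta^{-6\beta}$. Lemma \ref{wall} completes the proof.
\end{proof}

\noindent{\bf Completion of the proof of Part I.} Lemmas \ref{kin} and \ref{pot} give
\[
\frac1N\int_JE\le C_1\delta+C_1\big(N^{-\omega}\log N+\delta^{-1}N^{-1/2}+\delta^{-6\beta}N^{-1}\big),
\]
where $C_1$ depends only on the data. Fix $\delta\le\delta_0$ with $C_1\delta\le1/8$. Then choose $N_0$ so large that, for $N\ge N_0$, the earlier restrictions on $N$ hold and the second term is at most $1/8$. This verifies Assumption \ref{A}, with $N_0$ independent of $\eta$ and of the solution. Theorem \ref{abs} gives Part I.\qed

\subsection{Proof of Part II.}\label{partII}

Oscillations of the density decay in time, so none can survive from $t=-\infty$. The next lemma expresses this fact. Its argument is that of \cite{FP2,F03}; we give it in the form needed for both Parts II and III.

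\begin{lemma}[Asymptotic compactness]\label{comp}
Let $(\rho_n,u_n)$ be weak solutions on $(-t_n,\infty)$, where $t_n\to\infty$. Assume that they have the same force, uniformly bounded energies, and parameters $\eta_n\to0$. Then a subsequence converges, in the sense of Proposition \ref{known}(b) on every compact interval, to a weak solution $(\rho,u)$ on $\R$ with $\eta=0$ and bounded energy. Moreover, $(\rho_n,\rho_nu_n)(0)\to(\rho,\rho u)(0)$ in $X$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{known} and a diagonal argument. Put $L_k(z)=z\int_1^zT_k(s)s^{-2}ds$. Then $zL_k'-L_k=T_k$, and $L_k$ is affine for large $z$. By \eqref{cont}, \eqref{ren} and an approximation near $z=0$,
\begin{equation}\label{Lk}
\frac d{dt}\int L_k(\rho)=-\int T_k(\rho)\dv u .
\end{equation}
The same identity holds for $(\rho_n,u_n)$. Define
\[
\Theta_k(t)=\int\big(\ov{L_k(\rho)}-L_k(\rho)\big),\qquad\Theta(t)=\int\big(\ov{\rho\log\rho}-\rho\log\rho\big)\ge0 .
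\]
We have $L_k(z)=z\log z$ for $z\le k$, and $0\le L_k(z)\le z\log z$ for $z\ge k$. The uniform $L^\gamma$ bound thus shows that $\Theta\in L^\infty(\R)$ and that $\Theta_k\to\Theta$ in $L^\infty(\R)$.

By \eqref{Lk} and Proposition \ref{known}(c), for almost all $s<t$,
\[
\Theta_k(s)-\Theta_k(t)=\frac a\nu\int_s^t\!\!\int\Big(\ov{\rho^\gamma T_k(\rho)}-\ov{\rho^\gamma}\;\ov{T_k(\rho)}\Big)+\int_s^t\!\!\int\big(\ov{T_k(\rho)}-T_k(\rho)\big)\dv u .
\]
As $k\to\infty$, the difference $\ov{T_k(\rho)}-T_k(\rho)$ tends to zero in $L^1$. It is bounded in $L^{\gamma+1}$ by (d). Hence it tends to zero in $L^2$, and so the last integral tends to zero. The first integral equals
\[
\lim_n\int_s^t\!\!\int(\rho_n^\gamma-\rho^\gamma)\big(T_k(\rho_n)-T_k(\rho)\big)+\int_s^t\!\!\int\big(\ov{\rho^\gamma}-\rho^\gamma\big)\big(T_k(\rho)-\ov{T_k(\rho)}\big).
\]
Here the second integrand is nonnegative, by the convexity of $z^\gamma$ and the concavity of $T_k$. The first integrand is at least $|T_k(\rho_n)-T_k(\rho)|^{\gamma+1}$.

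Let $k\to\infty$. We conclude that $\Theta$ is nonincreasing and that, for some $c>0$ and almost every $s$,
\begin{equation}\label{defect}
\Theta(s)-\Theta(s+1)\ge c\,m(s)^{\gamma+1},\qquad m(s)=\limsup_n\|\rho_n-\rho\|_{L^1((s,s+1)\times\Omega)} .
\end{equation}
Since $\Theta$ is bounded and monotone, $m(s)\to0$ as $s\to-\infty$ outside a null set. For every $\eps>0$ and $x,y\ge0$,
\[
|x\log x-y\log y|\le\eps(1+x^\gamma+y^\gamma)+C_\eps|x-y| .
\]
Hence $\int_s^{s+1}\Theta\to0$ as $s\to-\infty$. Being nonnegative and nonincreasing, $\Theta$ vanishes identically. By \eqref{defect}, $\rho_n\to\rho$ in $L^1_{\rm loc}(\R;L^1)$.

By (a), it follows that $\rho_n^\gamma\to\rho^\gamma$ and $\eta_n\rho_n^\beta\to0$ in the same space. Together with (b), this allows us to pass to the limit in \eqref{mom}. It also gives $E_n\to E$ in $\mathcal D'(\R)$. The energy inequality follows by lower semicontinuity of the dissipation.

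Finally, by \eqref{Lk} the functions $t\mapsto\int L_k(\rho_n(t))$ are equicontinuous. They therefore converge at $t=0$ to $\int L_k(\rho(0))$. Letting $k\to\infty$ gives $\int\rho_n\log\rho_n(0)\to\int\rho\log\rho(0)$. Strict convexity and weak convergence imply $\rho_n(0)\to\rho(0)$ in $L^1$. The momenta converge in $H^{-1}$ by (b), since $2\gamma/(\gamma+1)>6/5$ makes the embedding into $H^{-1}$ compact.
\end{proof}

\noindent{\bf Completion of the proof of Part II.} Since $f=f(x)$, time translates of solutions are solutions. By Part I, every weak solution on $\R$ with bounded energy satisfies $E\le R$. Lemma \ref{comp} then shows that $\mathfrak A$ is compact. It is nonempty by Part III, whose proof does not use Part II.

Now take solutions with $E_n(0)\le E_0$, and times $t_n\to\infty$. By \eqref{growth} and Part I, their energies are uniformly bounded on $(0,\infty)$. Apply Lemma \ref{comp} to their translates by $t_n$. A subsequence of $(\rho_n,\rho_nu_n)(t_n)$ then converges in $X$ to a point of $\mathfrak A$. This proves uniform attraction.\qed

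\subsection{Proof of Part III.}\label{partIII}

Let $\T=\R/\tau\mathbb Z$, and now write $\iint$ for $\int_\T\int_\Omega$. In Steps 1--4 we construct a periodic weak solution for a fixed $\eta\in(0,1]$, by the periodic version of the scheme of \cite{FNP}. Constants in these steps may depend on $\eta$ and $\tau$. Part I enters in Step 5.

\medskip
\noindent{\bf Step 1:} [Galerkin solutions.] Fix $\eps\in(0,1]$. Take increasing finite-dimensional spaces $X_n\subset C_c^\infty(\Omega)^3$ whose union is dense in $W_0^{1,\beta}$. For $v\in C(\T;X_n)$ consider
\begin{equation}\label{par}
\rho_t+\dv(\rho v)=\eps\Delta\rho,\qquad\nabla\rho\cdot\mathbf n=0\ \text{ on }\partial\Omega .
\end{equation}
The period map of \eqref{par} is compact and strongly positive on $C(\ov\Omega)$, and it preserves mass. By the Krein--Rutman theorem there is a unique periodic solution $\rho=\rho[v]$ of mass $M$, and it is positive. For $v$ in a bounded set, parabolic regularity bounds $\rho$, $\rho_t$ and $\nabla^2\rho$ in $L^r(\T\times\Omega)$ for all $r<\infty$. By compactness and uniqueness, $v\mapsto\rho[v]$ is continuous into $C(\T;C^1(\ov\Omega))$.

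For $\xi\in[0,1]$, consider the following linear system for $u(t)\in X_n$: for all $w\in X_n$,
\begin{multline}\label{gal}
\frac d{dt}\int\Big(\rho+\frac1n\Big)u\cdot w=\int\Big(\rho u\cdot(v\cdot\nabla)w-\eps w\cdot(\nabla\rho\cdot\nabla)u-\bS(u):\nabla w\Big)\\
+\xi\int\big(p(\rho)\dv w+\rho f\cdot w\big).
\end{multline}
Testing with $u$ and using \eqref{par}, we get
\begin{equation}\label{galen}
\frac12\frac d{dt}\int\Big(\rho+\frac1n\Big)|u|^2+\int\bS(u):\nabla u=\xi\int\big(p\dv u+\rho f\cdot u\big).
\end{equation}
Solutions of the homogeneous system thus decay exponentially, uniformly in $v$. So \eqref{gal} has a unique periodic solution, of the form $u=\xi\mathcal Kv$. For $v$ in a bounded set, $\mathcal Kv$ is uniformly bounded and equicontinuous. By uniqueness, $\mathcal K$ is also continuous. Hence it is a compact map of $C(\T;X_n)$ into itself.

Suppose that $u=\xi\mathcal Ku$, and put $E_\xi=\int\big(\frac12(\rho+\frac1n)|u|^2+\xi P(\rho)\big)$. Then \eqref{par} and \eqref{galen} give
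\begin{equation}\label{Exi}
E_\xi'+\int\bS(u):\nabla u+\xi\eps\int P''(\rho)|\nabla\rho|^2=\xi\int\rho f\cdot u\le\frac\mu2D+C\xi\|\rho\|_\beta^2 .
\end{equation}
Since the mass is fixed, Poincar\'e's inequality gives $\|\rho\|_\beta^\beta\le C(1+\|\nabla\rho^{\beta/2}\|_2^2)$. Integrating \eqref{Exi} over a period, we obtain
\begin{equation}\label{galbd}
\int_\T\big(D+\xi\|\rho^{\beta/2}\|_{H^1}^2\big)\le C_\eps .
\end{equation}
Also $E_\xi'\le2c_0\sqrt{E_\xi}$, so periodicity gives
\begin{equation}\label{supinf}
\sup E_\xi\le2\inf E_\xi+C .
\end{equation}
On $X_n$ we have $\int\rho|u|^2\le C_nD$. Hence \eqref{galbd} and \eqref{supinf} bound $u$ in $C(\T;X_n)$, uniformly in $\xi$. Schaefer's fixed point theorem provides a solution $(\rho_n,u_n)$ with $\xi=1$ and $v=u_n$. Using instead $\int\rho|u|^2\le C\|\rho\|_\beta D$, we see that its energy is bounded uniformly in $n$.

\medskip
\noindent{\bf Step 2:} [The limit $n\to\infty$.] Testing \eqref{par} with $\rho$ gives
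\begin{equation}\label{grad}
2\eps\iint|\nabla\rho|^2=-\iint\rho^2\dv u .
\end{equation}
Thus $\rho_n$ is bounded in $L^2(\T;H^1)$. By \eqref{galbd} and the energy bound, it is also bounded in $L^{5\beta/3}(\T\times\Omega)$. Along a subsequence, $u_n\rightharpoonup u$ in $L^2(\T;H_0^1)$, and the Aubin--Lions lemma gives $\rho_n\to\rho$ in $L^\beta(\T\times\Omega)$. The limit solves \eqref{par} with $v=u$. It therefore satisfies \eqref{grad} too, which implies $\nabla\rho_n\to\nabla\rho$ in $L^2$.

Next, $u_n/n\to0$ in $L^\infty(\T;L^2)$. Hence \eqref{gal} gives $\rho_nu_n\to\rho u$ in $C(\T;L^{2\beta/(\beta+1)}_{\rm weak})$, and thus in $C(\T;H^{-1})$. Consequently $\rho_nu_n\otimes u_n\rightharpoonup\rho u\otimes u$ in $L^1$. Passing to the limit in \eqref{gal}, we find
\begin{equation}\label{momeps}
(\rho u)_t+\dv(\rho u\otimes u)+\nabla p+\eps(\nabla\rho\cdot\nabla)u=\dv\bS(u)+\rho f .
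\end{equation}
The energy inequality (iv) follows from \eqref{Exi}.

\medskip
\noindent{\bf Step 3:} [Bounds independent of $\eps$.] Put $Z=1+\|\rho\|_{L^\infty(\T;L^\beta)}$. The energy inequality over a period and \eqref{grad} give
\[
\int_\T D\le CZ^2,\qquad\eps\iint|\nabla\rho|^2\le CZ^3,\qquad\|\rho u\|_{L^2(\T\times\Omega)}\le CZ^2 .
\]
Let $\mathcal B$ be Bogovskii's right inverse of the divergence. On functions of mean zero, it is bounded from $L^\beta$ to $W_0^{1,\beta}$ and from $(H^1)'$ to $L^2$; see \cite{GHH}. For $\varphi=\mathcal B[\rho-M/|\Omega|]$ we therefore have
\[
\|\varphi\|_\infty+\|\nabla\varphi\|_\beta\le CZ,\qquad\|\varphi_t\|_{L^2(\T\times\Omega)}\le C\|\eps\nabla\rho-\rho u\|_{L^2(\T\times\Omega)}\le CZ^2 .
\]
Test \eqref{momeps} with $\varphi$ over a period. Every term other than the pressure term is at most $CZ^4$ in absolute value. Hence $\iint p\,(\rho-M/|\Omega|)\le CZ^4$, and so
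\[
\iint p\rho+\int_\T E\le CZ^4 .
\]
By \eqref{growth} and periodicity, $\sup E\le CZ^4$. This gives $Z^\beta\le CZ^4$. Since $\beta>4$, the quantities $Z$, $\sup E$ and $\iint\rho^{\beta+1}$ are bounded independently of $\eps$.

\medskip
\noindent{\bf Step 4:} [The limit $\eps\to0$.] Denote the solutions just constructed by $(\rho_\eps,u_\eps)$, and let $(\rho,u)$ be a weak limit. By Step 3, the terms containing $\eps$ tend to zero in distributions. We use three standard consequences of these bounds, none of which involves initial data (\cite[Section 3]{FNP}, \cite[Chapter 7]{NS}):
\begin{itemize}
\item The convergences in Proposition \ref{known}(b) hold.
\item The limit satisfies \eqref{cont} and \eqref{ren}, the latter also for $b(z)=z\log z$.
\item For every $\zeta\in C_c^\infty(\T\times\Omega)$,
\[
\lim_{\eps\to0}\iint\zeta\big(p(\rho_\eps)-\nu\dv u_\eps\big)\rho_\eps=\iint\zeta\big(\ov{p(\rho)}-\nu\dv u\big)\rho .
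\]
\end{itemize}
With $G=\ov{\rho\dv u}-\rho\dv u$, the last identity reads
\begin{equation}\label{flux}
\lim_{\eps\to0}\iint\zeta\big(p(\rho_\eps)-p(\rho)\big)(\rho_\eps-\rho)=\nu\iint\zeta G .
\end{equation}
In particular, $G\ge0$.

Test \eqref{par} with $\log(\rho_\eps+s)$ and let $s\downarrow0$. This gives $\iint\rho_\eps\dv u_\eps\le0$. On the other hand, \eqref{ren} with $b(z)=z\log z$ gives $\iint\rho\dv u=0$. Hence $\iint G\le0$, and so $G=0$.

By \eqref{flux}, a subsequence of $\rho_\eps$ converges to $\rho$ almost everywhere, and therefore in $L^\beta(\T\times\Omega)$. We can now pass to the limit in \eqref{momeps} and in the energy inequality. The result is a $\tau$-periodic weak solution with the pressure \eqref{press}.

\medskip
\noindent{\bf Step 5:} [The limit $\eta\to0$.] By Part I and periodicity, the solutions from Step 4 satisfy $E\le R$ on $\R$, with $R$ \emph{independent of $\eta$}. By Lemma \ref{comp}, they converge along a sequence $\eta_n\to0$ to a weak solution with $p=a\rho^\gamma$. The limit is $\tau$-periodic and has mass $M$.\qed

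\section{Proof of Abstract Theorem \ref{abs}.}\label{absproof}

{\bf Step 1:} [Choice of the threshold.] Since $0<\kappa<1/2$, there is $N_*\ge N_0$ such that every $N\ge N_*$ satisfies
\begin{equation}\label{thr}
c_0\le\frac{\sqrt N}5,\qquad 2c_0\sqrt{2N}\le\frac\mu2N^{1-\kappa}\le\frac N2 .
\end{equation}
This is where the balancing condition is used.

\medskip
\noindent{\bf Step 2:} [Every high level is a barrier.] We claim that
\begin{equation}\label{barrier}
N\ge N_*\ \text{ and }\ E(s)\le N\quad\Longrightarrow\quad E(s+1)\le N-\frac\mu2N^{1-\kappa}.
\end{equation}
Let $J=(s,s+1)$. By \eqref{growth}, which follows from \eqref{en}, and by \eqref{thr}, we have $E\le2N$ on $J$. There are two cases.
\begin{itemize}
\item Case 1: $\int_JD>N^{1-\kappa}$. Then \eqref{en} gives $E(s+1)\le N+2c_0\sqrt{2N}-\mu N^{1-\kappa}$.
\item Case 2: $\int_JD\le N^{1-\kappa}$. By condition ii) there is $t\in J$ with $E(t)\le N/4$. Then \eqref{growth} gives $E(s+1)\le(\frac12+\frac15)^2N\le N/2$.
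\end{itemize}
In both cases \eqref{barrier} follows from \eqref{thr}.

\medskip
\noindent{\bf Step 3:} [Entry time and invariance.] If $E(j)>N_*$, apply \eqref{barrier} with $N=E(j)$. By the concavity of $x^\kappa$,
\[
E(j+1)^\kappa\le E(j)^\kappa-\frac{\kappa\mu}2 .
\]
Hence $E(j_0)\le N_*$ for some integer $j_0$ with $0\le j_0\le2E(0)^\kappa/(\kappa\mu)$. By \eqref{barrier} with $N=N_*$, the same bound holds at all later integers. By \eqref{growth}, $E(t)\le2N_*$ for all $t\ge j_0$. The theorem follows with $R=2N_*$.\qed

\begin{thebibliography}{99}

\bibitem{BN} J.~B\v rezina and A.~Novotn\'y. On weak solutions of steady Navier--Stokes equations for monatomic gas. \emph{Comment. Math. Univ. Carolin.} 49, 2008.

\bibitem{CT} H.~Cai and Z.~Tan. Weak time-periodic solutions to the compressible Navier--Stokes equations. \emph{Acta Math. Sci. Ser. B} 36, 2016.

\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka and T.~Tao. Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$. \emph{Comm. Pure Appl. Math.} 57, 2004.

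\bibitem{F03} E.~Feireisl. Propagation of oscillations, complete trajectories and attractors for compressible flows. \emph{NoDEA} 10, 2003.

\bibitem{F04} E.~Feireisl. \emph{Dynamics of Viscous Compressible Fluids}. Oxford University Press, 2004.

\bibitem{FMPS} E.~Feireisl, \v S.~Matu\v s\r u-Ne\v casov\'a, H.~Petzeltov\'a and I.~Stra\v skraba. On the motion of a viscous compressible fluid driven by a time-periodic external force. \emph{Arch. Ration. Mech. Anal.} 149, 1999.

\bibitem{FMNP} E.~Feireisl, P.~B.~Mucha, A.~Novotn\'y and M.~Pokorn\'y. Time-periodic solutions to the full Navier--Stokes--Fourier system. \emph{Arch. Ration. Mech. Anal.} 204, 2012.

\bibitem{FNP} E.~Feireisl, A.~Novotn\'y and H.~Petzeltov\'a. On the existence of globally defined weak solutions to the Navier--Stokes equations. \emph{J. Math. Fluid Mech.} 3, 2001.

\bibitem{FP1} E.~Feireisl and H.~Petzeltov\'a. Bounded absorbing sets for the Navier--Stokes equations of compressible fluid. \emph{Comm. Partial Differential Equations} 26, 2001.

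\bibitem{FP2} E.~Feireisl and H.~Petzeltov\'a. Asymptotic compactness of global trajectories generated by the Navier--Stokes equations of a compressible fluid. \emph{J. Differential Equations} 173, 2001.

\bibitem{FSW} J.~Frehse, M.~Steinhauer and W.~Weigant. The Dirichlet problem for steady viscous compressible flow in three dimensions. \emph{J. Math. Pures Appl.} 97, 2012.

\bibitem{GHH} M.~Gei\ss ert, H.~Heck and M.~Hieber. On the equation $\dv u=g$ and Bogovskii's operator in Sobolev spaces of negative order. \emph{Oper. Theory Adv. Appl.} 168, 2006.

\bibitem{H} A.~Haraux. On the ultimate energy bound of solutions to some forced second order evolution equations with a general nonlinear damping operator. arXiv:1708.07639.

\bibitem{LRR} I.~Lasiecka, J.~H.~Rodrigues and M.~Roy. Attractors for second order in time non-conservative dynamics with nonlinear damping. arXiv preprint, July 2025.

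\bibitem{L} P.-L.~Lions. \emph{Mathematical Topics in Fluid Mechanics, Vol.~2: Compressible Models}. Oxford University Press, 1998.

\bibitem{NS} A.~Novotn\'y and I.~Stra\v skraba. \emph{Introduction to the Mathematical Theory of Compressible Flow}. Oxford University Press, 2004.

\bibitem{PW} P.~I.~Plotnikov and W.~Weigant. Steady 3D viscous compressible flows with adiabatic exponent $\gamma\in(1,\infty)$. \emph{J. Math. Pures Appl.} 104, 2015.

\end{thebibliography}

\end{document}
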